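\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}
\DeclareMathOperator*{\osc}{osc}

\title[Non local drift and cusps]{Regularity for equations with non local drift by touching with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~Chang Lara's H\"older estimate for fully non linear integro-differential equations of order $\s\in[1,2)$ with non symmetric kernels and critical drift. The constants do not depend on $\s$. We touch the logarithm of a supersolution with cusps of fixed height and variable opening. One evaluation of the equation, followed by Vitali's lemma, bounds the measure of each superlevel set by that of a strip around the same level. This replaces the ABP estimate, the barriers and the Calder\'on-Zygmund decomposition.
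\end{abstract}

\maketitle

\section{Introduction}

This note is about the interior regularity of viscosity solutions of
\begin{align*}
Iu&=f \text{ in $B_1$},\\
u&=g \text{ in $\R^n\sm B_1$},
\end{align*}
where $I$ is an integro-differential operator of order $\s\in[1,2)$. The typical example, which comes from the control of jump processes, is an inf-sup combination of linear operators
\begin{align}\label{eq:linear}
Lu(x)&=\int \delta(u,x;y)K(y)\,dy+b\cdot Du(x),\\
\nonumber \delta(u,x;y)&=u(x+y)-u(x)-Du(x)\cdot y\,\chi_{B_1}(y).
\end{align}
The kernels need not be even. Their odd parts act as a drift, which for $\s=1$ may be as strong as the diffusion at every scale.

H.~Chang Lara proved in \cite{CL} that solutions are H\"older continuous, with an estimate that is uniform as $\s\to2$. The case of even kernels is due to L.~Caffarelli and L.~Silvestre \cite{CS}. The earlier argument of L.~Silvestre \cite{Si} is short, but its constants degenerate as $\s\to2$. Uniformity is the main difficulty, since in the limit one recovers the theorem of Krylov and Safonov \cite{KS}.

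The uniform proofs that we know have three stages. An estimate of Aleksandrov-Bakelman-Pucci (ABP) type gives a first bound in measure, a barrier localizes it, and a Calder\'on-Zygmund or ink-spots argument iterates it over all scales. This is the plan of \cite{CS,CL} and of the parabolic extension \cite{CD}. R.~Schwab and L.~Silvestre \cite{SS} removed the convex envelope from the first stage and treated much more general kernels, which we do not consider here. They kept the other two stages. For second order equations, the recent duality method explained in \cite{LMMNSZ} also replaces only the first stage. On the other hand, C.~Mooney \cite{Mo} showed that for second order equations the localization and the covering can be avoided by working with envelopes of paraboloids; see \cite{Se} for the parabolic case. Mooney's argument applies the area formula to a bound for the Hessian at the contact points, and a non local equation gives no such bound.

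Here the three stages become one. Let $v$ be the logarithm of a normalized supersolution and let $s$ be a large level. For each point $z$ with $v(z)>s$ we take the cusp
\[
\psi=s-A|\cdot-z|^{1/2}
\]
and decrease $A$ until it touches $v$ from below. As the opening is free, each $z$ selects its own scale. The equation, tested with $e^\psi$, shows that the contact happens at a bounded depth below $s$, and that $v$ stays close to $\psi$ in some ball around the contact point (Lemma \ref{lem:main}). The other cusps that touch $v$ near this ball have their tips essentially confined to two balls of comparable size (Lemma \ref{lem:tips}). Vitali's lemma then gives, up to a small change of domain,
\begin{align}\label{eq:intro}
|\{v>s\}|\le C\,|\{|v-s|<M\}|.
\end{align}
This is already the geometric decay of the distribution function of $v$. It leads to the point estimate and the H\"older estimate of \cite{CL} in their full generality, Theorems \ref{thm:point} and \ref{thm:holder} below. The proof needs no comparison principle, no regularization of the solution and no separate treatment of $\s$ near $2$.

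Several ingredients are borrowed. Cusps of exponent $1/2$ with tips in a superlevel set were used by C.~Imbert and L.~Silvestre \cite{IS}, in a variant of the sliding method of X.~Cabr\'e \cite{Ca} and O.~Savin \cite{Sa}. There the opening is fixed, the cusp moves vertically, and the outcome is the first of the three stages. Selecting a good radius at each contact point, and using a covering in place of the area formula, comes from \cite{CS}. The logarithm goes back to J.~Moser \cite{Ms}, and exponentiating a function to obtain a subsolution is Hopf's device. Inequality \eqref{eq:intro} plays the part of De Giorgi's isoperimetric lemma, and it is iterated much like the measure estimate of \cite{Mo}. The passage from the point estimate to H\"older continuity is the usual one from \cite{Si,CS}. What we believe to be new is to fix the height of the cusps and vary their opening, which gives \eqref{eq:intro} directly.

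Section \ref{sec:prelim} has the definitions and two elementary properties of the operators. Section \ref{sec:level} proves \eqref{eq:intro}. In Section \ref{sec:holder} we deduce the point estimate and the H\"older regularity.

\subsection{Notation}
We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, $u^\pm=\max(\pm u,0)$ and $\omega_\s=\min(1,|y|^{-n-\s})\,dy$. A constant is universal if it depends only on $n$ and on the parameters $\lambda,\Lambda,\beta$ below. In particular it does not depend on $\s$. The letters $C$ and $c$ stand for positive universal constants which may change at each occurrence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Elliptic operators}

\subsubsection{Hypothesis}
Fix $\s\in[1,2)$, $0<\lambda\le\Lambda$ and $\beta>0$. Let $\cL$ be the family of all operators \eqref{eq:linear} such that
\begin{gather}
\label{eq:kernel}
K^-(y):=\frac{\lambda(2-\s)}{|y|^{n+\s}}\chi_{B_1}(y)\le K(y)\le\frac{\Lambda(2-\s)}{|y|^{n+\s}}=:K^+(y),\\
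\label{eq:drift}
r^{\s-1}|b_r|\le\beta\ \text{ for $r\in(0,1]$, where }\ b_r=b-\int_{B_1\sm B_r}yK(y)\,dy.
\end{gather}
The extremal operators are $\cM^-=\inf_{L\in\cL}L$ and $\cM^+=\sup_{L\in\cL}L$.

In \cite{CL} the integral in \eqref{eq:drift} carries the opposite sign. That condition gives $|b|\le\beta$ as $r\to1$, so it implies \eqref{eq:drift} with $3\beta$ in place of $\beta$. Enlarging the family only weakens the hypotheses of the theorems, so all the families of \cite{CL} are covered.

A \emph{test function at $x$} is a function in $L^1(\omega_\s)$ which is $C^2$ near $x$.

\begin{definition}[Ellipticity]
An operator $I$ is elliptic with respect to $\cL$ in $\Omega$ if, for all $x\in\Omega$ and all test functions $\varphi_1,\varphi_2$ at $x$,
\[
\cM^-(\varphi_1-\varphi_2)(x)\le I\varphi_1(x)-I\varphi_2(x)\le\cM^+(\varphi_1-\varphi_2)(x).
\]
\end{definition}

\subsubsection{Scaling}
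Let $\rho\in(0,1]$, $L\in\cL$ and $\tilde\varphi(x)=\varphi(x_0+\rho x)$. A change of variables gives
\begin{align}\label{eq:scaling}
\rho^\s L\varphi(x_0+\rho x)=\tilde L\tilde\varphi(x),
\end{align}
where $\tilde L$ has kernel $\tilde K=\rho^{n+\s}K(\rho\,\cdot)$ and drift $\tilde b=\rho^{\s-1}b_\rho$. The kernel $\tilde K$ satisfies \eqref{eq:kernel} and $\tilde b_r=\rho^{\s-1}b_{\rho r}$, so $\tilde L\in\cL$.

\subsection{Viscosity solutions}

\begin{definition}[Viscosity solutions]
Let $u\in L^1(\omega_\s)$ be lower semicontinuous in an open set $\Omega$. We say that $Iu\le f$ in $\Omega$ if $I\varphi(x)\le f(x)$ for every test function $\varphi$ at $x\in\Omega$ with $\varphi\le u$ in $\R^n$ and $\varphi(x)=u(x)$. The inequality $Iu\ge f$ is defined symmetrically, and $Iu=f$ means that both hold.
\end{definition}

All inequalities for $u$ are understood in this sense. By \eqref{eq:scaling}, if $\cM^-u\le F$ in $B_\rho(x_0)$ for a constant $F$, then $\tilde u=u(x_0+\rho\,\cdot)$ satisfies $\cM^-\tilde u\le\rho^\s F$ in $B_1$. Statements about $\cM^-$ pass to $\cM^+$ by changing the sign of $u$.

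\begin{lemma}[Truncation]\label{lem:trunc}
If $\cM^-u\le F$ in $B_{3/4}$ and $w\in L^1(\omega_\s)$ vanishes in $B_{7/8}$, then $\cM^-(u+w)\le F+C\|w\|_{L^1(\omega_\s)}$ in $B_{3/4}$.
\end{lemma}

\begin{proof}
If $\varphi$ touches $u+w$ from below at $x\in B_{3/4}$, then $\varphi-w$ is a test function touching $u$ from below at $x$. Moreover, for every $L\in\cL$,
\[
L\varphi(x)-L(\varphi-w)(x)=\int w(\xi)K(\xi-x)\,d\xi\le C\|w\|_{L^1(\omega_\s)},
\]
because $|\xi-x|\ge|\xi|/7\ge1/8$ wherever $w(\xi)\neq0$.
\end{proof}

\section{Level set estimate}\label{sec:level}

\subsection{Hypothesis}
Throughout this section $u$ satisfies
\begin{align}\label{eq:hyp}
\cM^-u\le1\text{ in $B_1$},\qquad u\ge1\text{ in $\R^n$},\qquad \inf_{B_{1/4}}u<2.
\end{align}
We set $v=\log u\ge0$ and fix a level $s\ge30$.

A \emph{tip} is a point $z\in B_{1/3}$ with $v(z)>s$. Given a tip, let
\[
A=\sup_{\xi\ne z}\frac{s-v(\xi)}{|\xi-z|^{1/2}},\qquad \psi(\xi)=s-A|\xi-z|^{1/2}.
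\]
By \eqref{eq:hyp}, the quotient is at least $(s-1)\sqrt{12/7}$ at some point of $B_{1/4}$. For $|\xi-z|\ge5/8$ it is at most $s\sqrt{8/5}$, which is smaller since $s\ge30$. It is negative near $z$ and upper semicontinuous in $B_1\sm\{z\}$. Hence $A\ge s$, and the supremum is attained at some $x\in B_{5/8}(z)\subset B_1$. We choose one such point. Then $\psi\le v$ in $\R^n$ and $\psi(x)=v(x)$. The distance and the depth of the contact are
\[
d=|x-z|\in(0,1),\qquad m=s-v(x)=Ad^{1/2}>0.
\]

\subsection{Main Lemma}

The next lemma is the only place in this section where the equation is used.

\begin{lemma}[Main Lemma]\label{lem:main}
There is a universal $M$ such that every tip $z$ has a radius $r\in(0,d/8)$ with
\begin{gather}
\label{eq:flat}
\int_{B_{4r}(x)}(v-\psi)\le C\,\frac{mr^2}{d^2}\,|B_r|,\\
\label{eq:half}
B_r(x)\subset B_{M/s^2}(z),\qquad |\{|v-s|<M\}\cap B_r(x)|\ge\tfrac12|B_r|.
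\end{gather}
\end{lemma}

\begin{proof}
For $0<\e<d/2$, let $\psi_\e$ be equal to $v$ in $B_{d/2}(x)\sm B_\e(x)$ and to $\psi$ elsewhere. Then $e^{\psi_\e}$ is a test function touching $u$ from below at $x$, so $\cM^-e^{\psi_\e}(x)\le1\le u(x)$. Apply $e^\tau\ge1+\tau+\frac12(\tau^+)^2$ to $\tau=\psi_\e(x+y)-\psi(x)$. As $\psi_\e\ge\psi$, we get for every $L\in\cL$
\begin{align}\label{eq:test}
\begin{split}
\frac{Le^{\psi_\e}(x)}{u(x)}\ge L\psi(x)&+\frac12\int\big((\psi(x+y)-\psi(x))^+\big)^2K^-(y)\,dy\\
&+\int_{B_{d/2}\sm B_\e}(v-\psi)(x+y)K^-(y)\,dy.
\end{split}
\end{align}

The first term on the right is linear in $m$. Indeed $\psi(x+d\,\cdot)=s-m\phi$, where $\phi=|\cdot-\theta|^{1/2}$ for a unit vector $\theta$. We have $|\delta(\phi,0;y)|\le C\min(|y|^2,|y|^{1/2})$, and the integral of this function against $K^+$ is bounded uniformly in $\s\in[1,2)$. Since $|\tilde b|\le\beta$, formula \eqref{eq:scaling} with $\rho=d$ gives
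\[
|L\psi(x)|=md^{-\s}|\tilde L\phi(0)|\le Cmd^{-\s}.
\]

The second term is quadratic in $m$. In the cone where $|y|<d/2$ and $2y\cdot(z-x)\ge d|y|$ we have $|x+y-z|^2\le d^2-d|y|/2$, and so $\psi(x+y)-\psi(x)\ge m|y|/(8d)$. The integral of $|y|^2K^-$ over this cone is at least $cd^{2-\s}$. Thus the second term is at least $cm^2d^{-\s}$.

Take the infimum over $L$ in \eqref{eq:test} and let $\e\to0$. Since $1\le Ad^{1/2-\s}=md^{-\s}$, we obtain
\begin{align}\label{eq:key}
cm^2d^{-\s}+\int_{B_{d/2}}(v-\psi)(x+y)K^-(y)\,dy\le Cmd^{-\s}.
\end{align}
In particular $m\le C$ and $d=(m/A)^2\le C/s^2$.

By Fubini's theorem, \eqref{eq:key} also gives
\[
\int_0^{d/2}\bigg(\rho^{-n-2}\int_{B_\rho(x)}(v-\psi)\bigg)(2-\s)\rho^{1-\s}\,d\rho\le Cmd^{-\s}.
\]
The weight $(2-\s)\rho^{1-\s}$ has total mass $(d/2)^{2-\s}\ge d^{2-\s}/2$. So the expression in large parentheses is at most $Cm/d^2$ for some $\rho=4r<d/2$, which is \eqref{eq:flat}.

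Finally $B_r(x)\subset B_{2d}(z)$, so in $B_r(x)$ we have $|v-s|\le(v-\psi)+2m$. By \eqref{eq:flat} the average of $|v-s|$ over $B_r(x)$ is at most $Cm\le C$. Now \eqref{eq:half} follows, for $M$ large, from Chebyshev's inequality and the bound on $d$.
\end{proof}

\subsection{Counting the tips}

We fix one radius $r$ as above for each tip. Primes mark the objects that belong to a second tip $z'$.

\begin{lemma}[Nearby contacts]\label{lem:tips}
There is a universal $N$ such that, if $z$ and $z'$ are tips with $|x-x'|\le3r$, then
\[
\min(d,\,d',\,|z-z'|)\le Nr.
\]
\end{lemma}

\begin{proof}
Suppose that $d,d'>Nr$, with $N\ge8$ to be chosen. Let $\ell=|x'-z|\in[d/2,2d]$ and $\mu=s-\psi(x')=A\ell^{1/2}\ge m/2$. Since $\psi(x')\le v(x')$ we have $\mu\ge m'$, and therefore
\[
\bar\psi:=s-\mu\big(|\cdot-z'|/d'\big)^{1/2}\le\psi'\le v.
\]
We compare $\bar\psi$ with $\psi=s-\mu(|\cdot-z|/\ell)^{1/2}$. The difference $h=\bar\psi-\psi$ satisfies $h\le v-\psi$ and $h(x')=0$. Its gradient $p=Dh(x')$ has length
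\[
|p|=\frac\mu2\left|\frac{x'-z}{|x'-z|^2}-\frac{x'-z'}{|x'-z'|^2}\right|=\frac{\mu\,|z-z'|}{2\ell d'},
\]
as one checks by expanding the square. Also $|D^2h|\le C\mu(\ell^{-2}+d'^{-2})$ in $B_r(x')$, because $r\le\min(\ell,d')/4$. By Taylor's formula,
\[
(p\cdot y)^+\le(v-\psi)(x'+y)+C\mu r^2(\ell^{-2}+d'^{-2})\qquad\text{for $|y|<r$}.
\]
Average over $y\in B_r$, using $B_r(x')\subset B_{4r}(x)$ and \eqref{eq:flat}. We find $|p|\le C\mu r(\ell^{-2}+d'^{-2})$. Since $|\ell-d'|\le|z-z'|$, this gives, for a universal $C_1$,
\begin{align*}
|z-z'|&\le C_1r\left(\frac{d'}{\ell}+\frac{\ell}{d'}\right)
\le C_1r\left(2+\frac{|z-z'|}{\ell}+\frac{|z-z'|}{d'}\right)\\
&\le2C_1r+\frac{3C_1}{N}|z-z'|.
\end{align*}
With $N=\max(8,6C_1)$ we conclude that $|z-z'|\le4C_1r\le Nr$.
\end{proof}

We recall Vitali's lemma \cite[Section 1.5.1]{EG}: every family of balls with bounded radii has a countable disjoint subfamily such that each ball of the family meets a selected ball of at least half its radius.

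\begin{theorem}[Level set estimate]\label{thm:level}
Let $u$ satisfy \eqref{eq:hyp} and let $v=\log u$. For all $s\ge30$ and $R\le1/3$,
\[
|\{v>s\}\cap B_R|\le C\,|\{|v-s|<M\}\cap B_{R+M/s^2}|.
\]
\end{theorem}

\begin{proof}
Divide the tips in $B_R$ into two classes, those with $d\le Nr$ and those with $d>Nr$. Let $E$ be either class. Apply Vitali's lemma to the balls $B_r(x)$ of the tips in $E$, obtaining disjoint balls $B_{r_i}(x_i)$ with tips $z_i\in E$.

For each $z'\in E$ there is an $i$ with $r'\le2r_i$ and $|x'-x_i|\le3r_i$. In the first class, $d'\le Nr'\le2Nr_i$. In the second class, Lemma \ref{lem:tips} says that $d'\le Nr_i$ or $|z'-z_i|\le Nr_i$. In every case $z'$ is within distance $(2N+3)r_i$ of $x_i$ or of $z_i$. Hence, by \eqref{eq:half}, the outer measure of $E$ is at most
\[
C\sum_i|B_{r_i}|\le C\sum_i|\{|v-s|<M\}\cap B_{r_i}(x_i)|\le C\,|\{|v-s|<M\}\cap B_{R+M/s^2}|.\qedhere
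\]
\end{proof}

\section{H\"older regularity}\label{sec:holder}

\subsection{Point estimate}

\begin{theorem}[Point estimate]\label{thm:point}
Let $u\ge0$ in $\R^n$ satisfy $\cM^-u\le f$ in $B_1$. There are universal $\e,C>0$ such that, for every $t>0$,
\[
|\{u>t\}\cap B_{1/4}|\le C\Big(\inf_{B_{1/2}}u+\|f^+\|_\infty\Big)^\e t^{-\e}.
\]
\end{theorem}

\begin{proof}
Let $F=\|f^+\|_\infty$ and $\kappa>\inf_{B_{1/4}}u+F$, so that $1+u/\kappa$ satisfies \eqref{eq:hyp}. Let $v$ be its logarithm and put
\[
a(s)=|\{v>s\}\cap B_{R(s)}|,\qquad R(s)=\frac14+\frac1s.
\]
For $s\ge30+M$ we have $R(s+M)\le1/3$ and $R(s+M)+M/s^2\le R(s-M)$. Theorem \ref{thm:level} gives
\[
a(s+M)\le C\,|\{|v-s|<M\}\cap B_{R(s-M)}|\le C\big(a(s-M)-a(s+M)\big).
\]
Thus $a(s+M)\le\frac{C}{C+1}a(s-M)$, and $a$ decays exponentially at a universal rate $\e$. Taking $s=\log(t/\kappa)$, and noting that the bound is trivial for $s\le30$, we get $|\{u>t\}\cap B_{1/4}|\le C(\kappa/t)^\e$. This is the theorem with $\inf_{B_{1/4}}u$ in place of $\inf_{B_{1/2}}u$.

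To compare the two infima, let $J(x)=\inf_{B_{1/8}(x)}u+F$. For $|x|\le1/2$, what we have proved, rescaled to $B_{1/2}(x)$, reads $|\{u>t\}\cap B_{1/8}(x)|\le C(J(x)/t)^\e$. If $|x-x'|\le1/8$, then $B_{1/8}(x)\cap B_{1/8}(x')$ contains a ball of radius $1/16$, and it follows that $J(x')\le CJ(x)$. Four such steps join any $x\in B_{1/2}$ to the origin. Therefore $\inf_{B_{1/4}}u\le J(0)\le C(u(x)+F)$.
\end{proof}

\subsection{Regularity}

\begin{theorem}[H\"older regularity]\label{thm:holder}
Let $I$ be elliptic with respect to $\cL$ in $B_1$, with $f$ and $I0$ bounded. Let $u\in C(B_1)\cap L^1(\omega_\s)$ be a viscosity solution of
\begin{align*}
Iu&=f\text{ in $B_1$},\\
u&=g\text{ in $\R^n\sm B_1$}.
\end{align*}
Then $u\in C^\alpha(B_{1/2})$ and
\[
\|u\|_{C^\alpha(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+\|g\|_{L^1(\omega_\s)}+\|f\|_{L^\infty(B_1)}+\|I0\|_{L^\infty(B_1)}\big),
\]
where $\alpha\in(0,1)$ and $C$ are universal.
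\end{theorem}

\begin{proof}
Let $F=\|f\|_\infty+\|I0\|_\infty$. Ellipticity with $\varphi_2=0$ gives $\cM^-u\le F$ and $\cM^+u\ge-F$ in $B_1$. By Lemma \ref{lem:trunc}, $u\chi_{B_{7/8}}$ satisfies the same inequalities in $B_{3/4}$ with $F+C\|u\|_{L^1(\omega_\s)}$ in place of $F$. Rescale any ball $B_{1/4}(x_0)$, $x_0\in B_{1/2}$, to $B_1$, and divide by a universal multiple of $\|u\|_{L^\infty(B_{7/8})}+\|u\|_{L^1(\omega_\s)}+F$. It is then enough to find universal $\eta,\alpha\in(0,1)$ such that
\[
|u|\le\tfrac12\text{ in $\R^n$},\qquad \cM^-u\le\eta\ \text{ and }\ \cM^+u\ge-\eta\ \text{ in $B_1$}
\]
imply
\begin{align}\label{eq:osc}
\osc_{B_{8^{-k}}}u\le8^{-\alpha k}\qquad\text{for every integer $k$}.
\end{align}

This is clear for $k\le0$. Assume that it holds up to some $k\ge0$ and let $w=8^{\alpha k}u(8^{-k}\cdot)$. Since $\alpha<\s$, the function $w$ satisfies the same two inequalities in $B_1$. Also $\osc_{B_{8^j}}w\le8^{\alpha j}$ for all $j\ge0$. After changing the sign of $w$ if necessary, we have $w\ge\frac12(\sup_{B_1}w+\inf_{B_1}w)$ in at least half of $B_{1/8}$. Add a constant so that $\sup_{B_1}w=1$. Then $w\ge0$ in $B_1$, $w\ge1/2$ in at least half of $B_{1/8}$, and $w^-(\xi)\le(8|\xi|)^\alpha-1$ for $|\xi|\ge1$. By Lemma \ref{lem:trunc}, $w^+=w+w^-$ satisfies
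\[
\cM^-w^+\le\eta+C\int_{|\xi|\ge1}\frac{(8|\xi|)^\alpha-1}{|\xi|^{n+1}}\,d\xi\le2\eta\quad\text{in $B_{3/4}$},
\]
provided that $\alpha$ is small in terms of $\eta$. Theorem \ref{thm:point}, applied to $w^+(\cdot/2)$ with $t=1/4$, gives $\inf_{B_{1/8}}w+2\eta\ge c_0$ for a universal $c_0\in(0,1)$. Choose $\eta=c_0/4$, and then $\alpha$ so small that in addition $8^{-\alpha}\ge1-c_0/2$. We obtain $\osc_{B_{1/8}}w\le1-c_0/2\le8^{-\alpha}$, which is \eqref{eq:osc} for $k+1$.
\end{proof}

\begin{remark}
For translation invariant operators with smooth kernels, \cite{CL} also states a $C^{1,\alpha}$ estimate, as a consequence of the H\"older estimate and the incremental quotient argument of \cite{CS}. That deduction does not depend on how the H\"older estimate is proved, and we do not repeat it. It requires more than continuity of $f$: for $I=\Delta^{1/2}$, a solution can be $C^{1,\alpha}$ only where $f$ is H\"older continuous.
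\end{remark}

\end{document}
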